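\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\zh}{\hat{0}}
\newcommand{\oh}{\hat{1}}
\newcommand{\jn}{\vee}
\newcommand{\mt}{\wedge}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Short formulas for M\"obius functions of lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blass and Sagan expressed the M\"obius function of a finite lattice as a
signed count of NBB bases. We show that, for a lattice with $N$ elements
and the best order on its atoms, this sum has $\exp((\log N)^{2-o(1)})$
terms in the worst case. We then give a two-sided version of their formula
which never needs more than $\exp(O((\log N)^{3/2}))$ terms, and use it to
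prove $|\mu|\le\exp(O((\log N)^{4/3}))$ for every lattice. For
Cohen--Macaulay lattices, including all geometric and all supersolvable
ones, we obtain the polynomial bound $|\mu|\le N^{12}$. For geometric
lattices of rank $d$ we also prove $|\mu|\le d!\,N^2$, where the exponent
$2$ is best possible.
\end{abstract}

\section{Pivot rules}\label{pr}

Rota~\cite{rot} showed that the M\"obius function of a geometric lattice
counts, up to sign, the bases containing no broken circuit. Blass and
Sagan~\cite{bs} extended this to all finite lattices by means of NBB sets.
They advocated their formula as being much shorter than the one given by the
Crosscut Theorem, but gave no estimate of its length. The best estimate we
know comes from work of Goaoc, Matou\v{s}ek, Pat\'ak, Safernov\'a and
Tancer~\cite{gmpst} on inclusion-exclusion. Their construction, when applied
to a lattice with $N$ elements, gives an order on the atoms with
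$N^{O(\log^2N)}$ NBB sets.

No sum of terms $\pm1$ can be shorter than its absolute value. So one must
also ask how large the M\"obius function of a lattice with $N$ elements can
be. This problem appears among the exercises to Chapter~3 of Stanley's
book~\cite{sta} and was studied by Ziegler~\cite{zie}. Subspace lattices give
$N^{2-\epsilon}$, which is also the lower bound obtained in~\cite{gmpst}. The
best upper bound known to us is $N^{O(\log N)}$. It comes from a halving
argument which we regard as folklore; we recall an argument of this kind by
D.~Speyer on MathOverflow.

Here we find the worst-case length of the NBB formula up to a factor
$\log\log N$ in the exponent, give a more general formula whose worst case
is much shorter, and improve the upper bound on the M\"obius function. The
results are stated in this section. Section~\ref{nbb} deals with NBB bases
and Section~\ref{rr} with the new formula. Sections~\ref{ff} and~\ref{cm}
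prove a polynomial bound for Cohen--Macaulay lattices. We have not been able
to prove a polynomial bound for all lattices, and we discuss this in the last
section.

From now on $L$ is a finite lattice with $N\ge2$ elements, $\mu(x,y)$ is its
M\"obius function, and $\mu(L)=\mu(\zh,\oh)$. Results about $\mu(L)$ apply to
every $\mu(x,y)$, since intervals are lattices. We write $\log$ for the
logarithm to base $2$ and follow~\cite{sta} for undefined terms.

Let $[x,y]$ be an interval with $x<y$. We allow two kinds of {\sl moves\/} to
a smaller interval.
\begin{enumerate}
\item[(i)] To {\sl raise\/} with {\sl pivot\/} $c$, where $x\le c<y$, is to
pass to any $[x',y]$ with $x<x'\le y$ and $x'\mt c=x$.
\item[(ii)] To {\sl lower\/} with {\sl pivot\/} $a$, where $x<a\le y$, is to
pass to any $[x,y']$ with $x\le y'<y$ and $y'\jn a=y$.
\end{enumerate}
A {\sl pivot rule\/} $R$ prescribes a kind of move and a pivot in $I_j$ for
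every sequence of intervals $L=I_0\supset\dots\supset I_j$ with $|I_j|>1$. A
{\sl path\/} of $R$ of {\sl length\/} $k$ is a sequence
$L=I_0\supset\dots\supset I_k$ with $|I_k|=1$ in which each step is a move
permitted by $R$. Let $p_k(R)$ be the number of these paths.

\begin{prop}\label{formula}
For every pivot rule $R$ we have
\begin{equation}\label{sum}
\mu(L)=\sum_k(-1)^kp_k(R).
\end{equation}
\end{prop}
\begin{proof}
Weisner's theorem~\cite{wei,sta} and its dual say that, for either kind of
move and any pivot, $-\mu(x,y)$ is the sum of the M\"obius numbers of the
intervals to which one may pass. Iterate this until only one-element
intervals remain.
\end{proof}

The point of~(\ref{sum}) is the freedom it leaves in the choice of $R$. Our
main result is as follows.

\begin{thm}\label{main}
Every lattice $L$ with $N$ elements has a pivot rule with at most
$$N^{4\sqrt{\log N}+12}$$
paths. Moreover,
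$$|\mu(L)|\le N^{3(\log N)^{1/3}+5}.$$
\end{thm}

To compare this with~\cite{bs}, let $\unlhd$ be a partial order on the atoms
of $L$. A nonempty set $D$ of atoms is {\sl bounded below\/} if for each
$d\in D$ some atom $a\lhd d$ satisfies $a<\bigvee D$. A set $B$ of atoms with
no such subset is {\sl NBB}, and is called an {\sl NBB base\/} of $\bigvee B$.
The theorem of Blass and Sagan states that $\mu(L)=\sum_B(-1)^{|B|}$, summed
over the NBB bases of $\oh$.

For each $y>\zh$ choose an atom $a(y)$ which is $\unlhd$-minimal among the
atoms below $y$. Let $R_\unlhd$ be the rule which always lowers $[\zh,y]$ with
pivot $a(y)$. A path is then a chain $\oh=y_0>\dots>y_k=\zh$, and
$$y_i=a(y_i)\jn\dots\jn a(y_{k-1}).$$
The atoms $a(y_i)$ are distinct because $a(y_i)\not\le y_{i+1}$. So the path
can be recovered, from the top down, from $B=\{a(y_0),\dots,a(y_{k-1})\}$. If
$i$ is the least index used by a nonempty $D\subseteq B$, then
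$\bigvee D\le y_i$, and the minimality of $a(y_i)$ shows that $D$ is not
bounded below. Thus {\sl the paths of $R_\unlhd$ inject into the NBB bases of
$\oh$}. If $\unlhd$ is total this is a bijection, the inverse being given by
the joins of the final segments of $B$. Total orders give the shortest NBB
formulas, and so these are all instances of~(\ref{sum}).

As an example, take the face lattice of the $d$-cube. When a $j$-face is
lowered with a vertex as pivot, one may pass to any of its $j$ facets missing
that vertex. So there are at least $d!$ NBB bases of $\oh$ for any order. If
instead we first raise with a facet as pivot, we reach one of $3^{d-1}$
Boolean intervals. Lowering with atoms then finishes the path in a unique way,
so there are only $3^{d-1}$ paths. Our second theorem shows that NBB formulas
can be far longer than in this example. In particular, Theorem~\ref{main}
cannot be obtained by ordering the atoms.

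\begin{thm}\label{nbbthm}
Every lattice with $N$ elements has a total order on its atoms with at most
$2N^{3\lceil\log N\rceil}$ NBB sets. On the other hand, there are lattices with
$N$ arbitrarily large in which $\oh$ has at least
$$N^{\log N/(10\log\log N)}$$
NBB bases for every partial order on the atoms.
\end{thm}

Under a topological hypothesis the M\"obius function is polynomially bounded.

\begin{thm}\label{cmthm}
Let $L$ have $N$ elements and length $d$.
\begin{enumerate}
\item If $L$ is Cohen--Macaulay over some field, then
$|\mu(L)|\le\min\{N^{12},\ d!\,N^4\}$.
\item If $L$ is geometric, then $|\mu(L)|\le\min\{N^{8},\ d!\,N^2\}$.
\end{enumerate}
\end{thm}

Semimodular lattices and supersolvable lattices are
Cohen--Macaulay~\cite{bjo}, so the first part applies to them. For fixed $d$
the lattice of subspaces of $\mathbb{F}_q^d$ has $O(q^{d^2/4})$ elements and
$|\mu|=q^{d(d-1)/2}$. So a bound $C(d)N^\gamma$ for geometric lattices, with
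$\gamma$ independent of $d$, holds if and only if $\gamma\ge2$.

\section{The number of NBB bases}\label{nbb}

In this section we prove Theorem~\ref{nbbthm}. For the upper bound we use a
random order, as in~\cite{gmpst}. But we count the NBB sets block by block
instead of bounding their size.

\begin{proof}[Proof of the upper bound]
Order the atoms uniformly at random. Let block $0$ consist of the first atom.
For $1\le j\le\lceil\log N\rceil$ let block $j$ consist of the atoms, if any,
in positions $2^{j-1}+1,\dots,2^j$. For $x\in L$ and $j\ge1$, call $(x,j)$
{\sl bad\/} if $x$ is above no atom of an earlier block but is above more than
$2\log N$ atoms of block $j$. Condition on the set of atoms in blocks
$0,\dots,j$, and suppose that $u$ of them are below $x$. Block $j$ has at most
half of these positions, so it receives all $u$ atoms with probability at most
$2^{-u}$. Hence each of the at most $N^2$ pairs is bad with probability less
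than $N^{-2}$, and we can fix an order with no bad pair.

Let $B$ be NBB, let $D$ be its intersection with block $j\ge1$, and let
$x=\bigvee D$. No atom of an earlier block is below $x$, since $D$ would then
be bounded below. So there are at most $2^{2\log N}$ possibilities for $D$
given $x$, and at most $N^3$ in all. Multiplying over the blocks gives the
result.
\end{proof}

For the lower bound we repeatedly substitute a truncated Boolean algebra for
its own atoms. Let $b\ge3$ and $m\ge1$, and write $[n]=\{1,\dots,n\}$. Let
$L_{b,m}$ consist of the empty set and all subsets of $[2b]^m$ of the form
$$\langle w,T\rangle=\{w\}\times T\times[2b]^{m-j-1},$$
where $0\le j<m$, $w\in[2b]^j$, and $T\subseteq[2b]$ satisfies $1\le|T|\le b$
or $T=[2b]$. Two such sets with different values of $j$ are nested or
disjoint. Two with the same $j$ are disjoint or meet in
$\langle w,T\cap T'\rangle$. So $L_{b,m}$ is a lattice under inclusion. Its
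atoms are the singletons, and its size satisfies
$$2^b\le N\le(2b)^m4^b.$$

\begin{proof}[Proof of the lower bound]
It suffices to count paths of $R_\unlhd$. Suppose the current interval is
$[\emptyset,\langle w,T\rangle]$, where $w\in[2b]^j$ and $|T|\ge2$. Let
$i\in T$ be coordinate $j+1$ of the pivot. If $T=[2b]$, we may lower to
$\langle w,T'\rangle$ for any $b$-subset $T'$ not containing $i$. If
$|T|\le b$, we may lower to $\langle w,T\setminus\{i\}\rangle$. So from
$\langle w,[2b]\rangle$ there are at least $\binom{2b-1}{b}\ge2^b$ ways to
reach a set $\langle w,\{i'\}\rangle$. If $j<m-1$, this set equals
$\langle(w,i'),[2b]\rangle$ and we can start again. Otherwise it is an atom
and we lower to $\emptyset$. This gives at least $2^{bm}$ paths.

Take $m=\lfloor b/\log(2b)\rfloor$. Then $b\le\log N\le3b$, so there are at
least $N^{m/3}$ paths, and $m\ge(1/3-o(1))\log N/\log\log N$ as $b\to\infty$.
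\end{proof}

The same lower bound holds for the coreless sets of~\cite[Section~8]{bs},
which are defined from a function $M$ instead of an order. Indeed, if one
chooses $a(y)\in M(y)$, then the set of pivots of any path is coreless.

\section{A random rule}\label{rr}

We now prove Theorem~\ref{main}. We first show that paths bound homology as
well as $\mu$. Fix a field. For $x<y$ let $\be_k(x,y)$ be the dimension of the
reduced homology, in degree $k-2$, of the order complex of the open interval
$(x,y)$. Let $\be_k(x,x)$ be $1$ for $k=0$ and $0$ otherwise, and write
$\be_k(L)=\be_k(\zh,\oh)$. By Hall's theorem~\cite{sta},
$\mu(L)=\sum_k(-1)^k\be_k(L)$.

The first part of the next lemma is a standard argument in the spirit of
Bj\"orner and Walker~\cite{bw}. The second is due to Meshulam~\cite{mes}.

\begin{lem}\label{betti}
For every pivot rule $R$ we have $\be_k(L)\le p_k(R)$. Furthermore,
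$\be_k(L)=0$ for $k>\log N$.
\end{lem}
\begin{proof}
By induction and duality, the first statement will follow if we show that
$$\be_k(x,y)\le\sum_{x\le y'<y,\ y'\jn a=y}\be_{k-1}(x,y')$$
whenever $x<a\le y$. Let $J=\{u\in(x,y):u\jn a<y\}$, a lower order ideal of
$(x,y)$. If $a<y$, then $J$ is contractible by way of $u\le u\jn a\ge a$. If
$a=y$, then $J$ is empty, and its reduced homology is accounted for by the
term $y'=x$. Now add the other elements $y'$ of $(x,y)$ to $J$ in the order of
a linear extension. Each one attaches a cone over $(x,y')$, and so increases
the Betti number in degree $k-2$ by at most $\be_{k-1}(x,y')$.

For the second statement use the following rule. If $[x,c]$ contains more than
half of $[x,y]$ for some $c<y$, raise with pivot $c$. The new interval is then
disjoint from $[x,c]$. Otherwise lower with any pivot. Each move at least
halves the interval, so no path is longer than $\log N$.
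\end{proof}

The rule just described has at most $N^{\log N}$ paths, which is the folklore
bound. To do better, observe that a raising move is determined by its outcome
and its pivot, since $x=x'\mt c$. So a random pivot permits few moves on
average, provided it is likely to lie above $x$. If $\al$ is a probability
distribution on $L$, let $\al[x]$ be the probability of $\{c:c\ge x\}$. The
next lemma supplies the distributions we need. Its proof uses the optimality
condition familiar from log-optimal portfolios~\cite{ct}.

\begin{lem}\label{weights}
Let $\om:L\to[0,\infty)$ have sum $\Om>0$. To each chain
$\oh=y_0>\dots>y_i$ with $y_i>\zh$ one can attach a probability distribution
on $\{c:c<y_i\}$ so that the following holds. If $\al_j$ is the distribution
attached to $y_0>\dots>y_j$, then
$$\al_0[z]\,\al_1[z]\cdots\al_i[z]\ge\om(z)/\Om\qquad\mbox{for all }z<y_i.$$
\end{lem}
\begin{proof}
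Let $Z_j=\{z<y_j:\om(z)>0\}$ and $\om_0=\om$. Given a positive function
$\om_j$ on $Z_j$, let $\Om_j$ be its sum over $Z_j$. Among the distributions
on $\{c:c<y_j\}$ choose $\al_j$ to maximize
$$\sum_{z\in Z_j}\om_j(z)\ln\al_j[z].$$
The maximum is attained and is finite, so we can put
$\om_{j+1}(z)=\om_j(z)/\al_j[z]$ for $z\in Z_j$. These choices depend only on
$y_0,\dots,y_j$. Moving $\al_j$ toward the point mass at any $c<y_j$ cannot
increase the displayed sum. Differentiating gives
$$\sum_{z\in Z_j,\ z\le c}\om_{j+1}(z)\le\Om_j.$$
Taking $c=y_{j+1}$ shows that $\Om_{j+1}\le\Om_j$, whence $\Om_i\le\Om$.
Taking $j=i$ and $c=z\in Z_i$ then gives $\om_{i+1}(z)\le\Om$, which is the
claim.
\end{proof}

The lowering moves will use uniformly random pivots, for which we need the
following estimate. For $y'<y$ let $g(y',y)$ be the number of $a\in L$ with
$y'\jn a=y$. Let $\nu_z(y)$ be the number of $a\le y$ with $a\not\le z$.

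\begin{lem}\label{tops}
For $z\in L$ and integers $\ell\ge0$ and $t\ge1$ we have
$$\sum_{\oh=y_0>\dots>y_\ell=z}\ \prod_{i=0}^{\ell-1}
\frac{g(y_{i+1},y_i)}{\nu_z(y_i)}\le2^\ell N^{t+\ell/t}.$$
\end{lem}
\begin{proof}
For $i<\ell$ the numbers $\nu_z(y_i)$ decrease and lie in $[1,N)$. Cut these
indices into at most $t$ runs according to the value of
$\lfloor t\log_N\nu_z(y_i)\rfloor$. There are at most $2^\ell$ ways to choose
the runs, and at most $N^t$ ways to choose the first element $y_j$ of each
run. Fix these choices.

Consider a run $j\le i<j'$, so that $y_j$ and $y_{j'}$ are fixed. Replacing
each denominator $\nu_z(y_i)$ by $\nu_z(y_j)$ loses a factor of at most
$N^{1/t}$ per index. Now start at $y_{j'}$ and successively join independent
uniform elements of $\{a\le y_j:a\not\le z\}$. Every element counted by
$g(y_{i+1},y_i)$ lies in this set. So $\prod_ig(y_{i+1},y_i)/\nu_z(y_j)$ is
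the probability of obtaining $y_{j'-1},\dots,y_j$ in turn. These probabilities
sum to at most $1$ for each run, and the lemma follows.
\end{proof}

Fix an integer $r\ge1$ and apply Lemma~\ref{weights} with $\om\equiv1$. We
define a random rule $R_r$ which works in rounds $i=0,1,\dots$. Let $y_i$ be
the top of the interval at the start of round $i$, and let $\al_i$ be attached
to $y_0>\dots>y_i$. A round consists of $r$ raising moves followed by one
lowering move. To raise $[x,y_i]$, draw the pivot $c$ from $\al_i$ conditioned
on $c\ge x$. To lower $[x,y_i]$, use the pivot $a\jn x$, where $a$ is uniform
in $\{a\le y_i:a\not\le x\}$. The choices for different sequences of intervals
are independent.

\begin{prop}\label{expect}
Let $k,t\ge1$ and $\ell=\lfloor k/(r+1)\rfloor$. Then
$$\E\,p_k(R_r)\le2^\ell N^{1+t+\ell/t}\,\min\{N^r,\ 4^{-r\ell}N^{3r}\}.$$
\end{prop}
\begin{proof}
A possible path of length $k$ ending at $[z,z]$ is specified by its tops
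$\oh=y_0>\dots>y_\ell=z$ and its bottoms $\zh=x_0<\dots<x_s=z$, where
$s=k-\ell$. The probability that it is a path of $R_r$ is the product of the
probabilities that its moves are permitted. All bottoms are at most $z$, so
the lowering move of round $i$ is permitted with probability at most
$g(y_{i+1},y_i)/\nu_z(y_i)$. The move from $x_j$ to $x_{j+1}$ occurs in round
$i=\lfloor j/r\rfloor$ and is permitted with probability
\begin{equation}\label{raise}
\frac{q_i(x_j\mid x_{j+1})}{\al_i[x_j]},\qquad\mbox{where}\quad
q_i(x\mid x')=\al_i(\{c:c\mt x'=x\}).
\end{equation}
Fix $z$ and the tops, and let $Q$ be the sum over all choices of bottoms of
the product of the factors~(\ref{raise}). By Lemma~\ref{tops} it suffices to
bound $Q$ by each term of the minimum.

Every $x_j$ with $j<s$ is at most $x_{s-1}$, which is strictly below the top
of the last round in which we raise. A round has at most $r$ raising moves, so
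by Lemma~\ref{weights} the product of the denominators in~(\ref{raise}) is at
least $N^{-r}$. Since $\sum_xq_i(x\mid x')=1$, summing the numerators over
$x_0,x_1,\dots,x_{s-1}$ in that order gives at most $1$. Thus $Q\le N^r$.

For the other bound we sum in the same order. In a round $i<\ell$ we have
$\al_i[x_j]\ge\al_i[z]$ and
$$\sum_{x<x_{j+1}}q_i(x\mid x_{j+1})=1-\al_i[x_{j+1}]\le1-\al_i[z].$$
So each of the $r$ raising moves of this round contributes a factor of at most
$$\frac{1-\al_i[z]}{\al_i[z]}\le\frac{1}{4\al_i[z]^2}.$$
Lemma~\ref{weights} gives $\prod_{i<\ell}\al_i[z]\ge1/N$. It also shows that
each of the at most $r$ moves of round $\ell$ contributes at most $N$. Hence
$Q\le4^{-r\ell}N^{3r}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $r=t=\lceil\sqrt{\log N}\,\rceil+1$. Then $N^{1/t}\le2^r$ and $r\ge2$, so
the second bound in Proposition~\ref{expect} gives
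$\E\,p_k(R_r)\le2^{-\ell}N^{1+4r}$. Each $\ell$ arises from at most $r+1$
values of $k$. So the expected number of paths is at most
$$2(r+1)N^{1+4r}\le N^{4+4r}\le N^{4\sqrt{\log N}+12},$$
and some rule has no more than this.

Next fix $k$ with $1\le k\le\log N$ and take $r=t=\lceil k^{1/3}\rceil$. Then
$\ell/t\le k^{1/3}$ and $2^\ell\le N$. Lemma~\ref{betti} and the first bound
in Proposition~\ref{expect} give
$$\be_k(L)\le N^{3k^{1/3}+4}.$$
All other $\be_k(L)$ vanish. Therefore
\begin{equation}\label{total}
|\mu(L)|\le\sum_k\be_k(L)\le N^{3(\log N)^{1/3}+5},
\end{equation}
as required.
\end{proof}

\section{Flexible sets of flags}\label{ff}

Let $d$ be the length of a longest chain in $L$. A {\sl flag\/} is a chain
$\zh=x_0<\dots<x_d=\oh$ of that length, and we say that $x_i$ is in {\sl
position\/} $i$. Each element of a flag covers the previous one. Call a
nonempty set $S$ of flags {\sl flexible\/} if, for each flag in $S$ and each
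$0<i<d$, another flag in $S$ differs from it only in position $i$. If we fix
the entries of a flag of $S$ outside the positions strictly between $p$ and
$q$, then the ways of completing them in $S$ form a flexible set in
$[x_p,x_q]$. The aim of this section is the following bound.

\begin{thm}\label{flags}
Every flexible set $S$ satisfies $|S|\le d!\,N^4$. If $S$ is the set of all
flags of $L$, then $|S|\le d!\,N^2$.
\end{thm}

It will be important in Section~\ref{cm} that $d!$ occurs only to the first
power. The proof uses the basic properties of entropy $H$ and mutual
information $I$, for which see~\cite{ct}. Let $X=(X_0,\dots,X_d)$ be uniform
on $S$, and write $X_T=(X_i)_{i\in T}$ for a set $T$ of positions.

\begin{lem}\label{comp}
Let $0\le k\le m\le l\le d$. There is a random flag $X'$, uniform on $S$ and
equal to $X$ outside the positions strictly between $k$ and $l$, such that
$Y=X'_{k+l-m}$ satisfies
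$$Y\mt X_m=X_k\qquad\mbox{and}\qquad Y\jn X_m=X_l.$$
\end{lem}
\begin{proof}
To {\sl flip\/} a flag at $i$ is to replace it by a uniformly chosen flag of
$S$ which differs from it exactly in position $i$. This preserves the uniform
distribution on $S$.

We induct on $l-m$. If $m=k$ or $m=l$, take $X'=X$. Otherwise flip $X$ at
$m,m-1,\dots,k+1$ in turn, obtaining $X^*$. We have $X^*_m\not\le X_m$. For
$k<i<m$ the element $X^*_{i+1}$ covers the distinct elements $X_i$ and
$X^*_i$, and so is their join. It follows by downward induction that
$X^*_i\not\le X_m$. Hence
$$X^*_{k+1}\mt X_m=X_k\qquad\mbox{and}\qquad X^*_{k+1}\jn X_m=X_{m+1}.$$
The induction hypothesis for $X^*$ and the positions $k+1,m+1,l$ gives $X'$
and $Y$ with $Y\mt X_{m+1}=X^*_{k+1}$ and $Y\jn X_{m+1}=X_l$. Then
$Y\mt X_m=X^*_{k+1}\mt X_m=X_k$ and $Y\jn X_m=Y\jn X^*_{k+1}\jn X_m=X_l$.
\end{proof}

For the second assertion of the next corollary, compare
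Athanasiadis~\cite{ath}.

\begin{cor}\label{atoms}
For every $c<\oh$, some flag in $S$ has $x_1\not\le c$. Also $|S|\ge d!$.
\end{cor}
\begin{proof}
Fix a flag of $S$. For $0\le m<d$, the lemma with $k=0$ and $l=m+1$ gives a
flag of $S$ whose entry $a_m$ in position $1$ satisfies $a_m\jn x_m=x_{m+1}$.
The $d$ atoms $a_m$ are distinct and have join $\oh$. The first assertion
follows at once, and the second follows by induction in the intervals
$[a_m,\oh]$.
\end{proof}

We also need a lattice form of an inequality for directed graphs due to Alon
et al.~\cite{alo}.

\begin{lem}\label{clocks}
Let $(v_i,c_i)$ be finitely many pairs in a lattice of length $n$, with
$v_i\not\le c_i$, and let $w_i>0$. Then
$$\sum_i\frac{w_i}{\sum_{j:\,v_i\not\le c_j}w_j}\le n.$$
\end{lem}
\begin{proof}
Let the pairs arrive at independent exponential times with rates $w_i$. The
$i$th summand is the probability that pair $i$ is the first to arrive among
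those with $v_i\not\le c_j$. When this happens, the meet of the $c_j$ seen so
far is above $v_i$ just before pair $i$ arrives, and is not afterwards. But
this meet can decrease at most $n$ times.
\end{proof}

\begin{lem}\label{info}
Let $k<l$, and let $T$ be a set of positions which contains $l$ and none
strictly between $k$ and $l$. Then
$$H(X_k\mid X_{k+1},X_T)\le I(X_k;X_{l-1}\mid X_T)+\log(l-k).$$
\end{lem}
\begin{proof}
Put $U=X_k$ and $V=X_{k+1}$, and let $C=X'_{l-1}$ be given by
Lemma~\ref{comp} with $m=k+1$. Condition throughout on a value of $X_T$. Then
$V\mt C=U$, and $(U,C)$ has the same distribution as $(X_k,X_{l-1})$. Write
$P$ for the distribution of $(U,V,C)$ and for its marginals. Let
$\rho(u\mid v)$ be the probability that $C\mt v=u$, with no conditioning on
$U$ or $V$.

Fix a value $u$ of $U$. Apply Lemma~\ref{clocks} in $[u,X_l]$ to the pairs
$(v,c)$ with $P(v,c\mid u)>0$, using the weights
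$P(v,c\mid u)P(c)/P(c\mid u)$. The denominator belonging to $(v,c)$ is the sum
of $P(c')$ over those $c'\not\ge v$ with $P(c'\mid u)>0$. Since $v$ covers
$u$, each such $c'$ has $c'\mt v=u$, so the denominator is at most
$\rho(u\mid v)$. Averaging over $u$ gives
$$\E\,\frac{P(C)}{P(C\mid U)\,\rho(U\mid V)}\le l-k.$$
By Jensen's inequality, $\E\log(1/\rho(U\mid V))\le I(U;C)+\log(l-k)$. The
left side is at least $H(U\mid V)$ because each $\rho(\cdot\mid v)$ is a
probability distribution. Now average over $X_T$.
\end{proof}

Suppose that $k<q$, and that $T$ contains $q$ and no position strictly between
$k$ and $q$. Apply Lemma~\ref{info} to the sets $T\cup[l,q]$ for
$l=k+1,\dots,q$. Each left side is at least $H(X_k\mid X_{(k,q]},X_T)$. By the
chain rule, the mutual informations on the right add up to $H(X_k\mid X_T)$.
Therefore
\begin{equation}\label{tele}
H(X_k\mid X_{(k,q]},X_T)\le\frac{H(X_k\mid X_T)}{q-k}+\log(q-k).
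\end{equation}
The duals of Lemma~\ref{info} and of~(\ref{tele}) hold as well.

\begin{proof}[Proof of Theorem~\ref{flags}]
Let $p<q$, and let $T$ contain $p$ and $q$ and no position between them.
Suppose that $h\ge0$ and $H(X_k\mid X_T)\le h$ for all $p<k<q$. We prove by
induction on $n=q-p$ that
\begin{equation}\label{ind}
H(X_{(p,q)}\mid X_T)\le4h+\log n!.
\end{equation}
The first assertion of the theorem is the case $p=0$, $q=d$, $h=\log N$.

The case $n=1$ is trivial. Otherwise let $m=\lfloor(p+q)/2\rfloor$, and choose
$k$ with $p\le k<m$ to maximize $a=H(X_k\mid X_m,X_T)$. Note that $a\le h$ and
that $\sum_{\lfloor n/2\rfloor<j<n}1/j\le\ln2$.

Suppose first that $a\le4h/7$. Reveal $X_m$, then $X_{(p,m)}$, and then
$X_{m+1},\dots,X_{q-1}$ in turn. By induction and the dual of~(\ref{tele}),
the left side of~(\ref{ind}) is at most
$$h+4a+\log(m-p)!+\sum_{m-p<j<n}\Bigl(\frac hj+\log j\Bigr).$$

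Now suppose that $a>4h/7$, so that $k>p$. For $m<l<q$, the element $Y$ of
Lemma~\ref{comp} determines both $X_k$ and $X_l$ once $X_m$ is known. Hence
$$H(X_k,X_l\mid X_m,X_T)\le H(Y\mid X_T)=H(X_{k+l-m}\mid X_T)\le h,$$
and so $H(X_l\mid X_k,X_m,X_T)\le h-a$. Reveal $X_m$ and $X_k$, then
$X_{(m,q)}$, and then $X_{m-1},\dots,X_{p+1}$ in turn. By induction
and~(\ref{tele}), the left side of~(\ref{ind}) is at most
$$h+a+4(h-a)+\log(q-m)!+\sum_{q-m<j<n}\Bigl(\frac hj+\log j\Bigr).$$
In both cases the total is at most $(1+16/7+\ln2)h+\log n!$. Since
$1+16/7+\ln2<4$, this proves~(\ref{ind}).

Finally let $S$ be the set of all flags. Then $X$ is a Markov chain. Writing
$J(k,l)=I(X_k;X_l)$, Lemma~\ref{info} with $T=\{l\}$ and its dual become
\begin{align*}
H(X_k\mid X_{k+1})&\le J(k,l-1)-J(k,l)+\log(l-k),\\
H(X_l\mid X_{l-1})&\le J(k+1,l)-J(k,l)+\log(l-k).
\end{align*}
Let $m=\lfloor d/2\rfloor$, and use these inequalities alternately along the
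sequence
$$(0,d),\ (0,d-1),\ (1,d-1),\ (1,d-2),\ \dots,\ (m,m).$$
The left sides include $H(X_k\mid X_{k+1})$ for all $0<k<m$ and
$H(X_l\mid X_{l-1})$ for all $m<l<d$, and these add up to $H(X)-H(X_m)$. The
right sides add up to $H(X_m)+\log d!$. So $\log|S|\le2\log N+\log d!$.
\end{proof}

\section{Cohen--Macaulay lattices}\label{cm}

We keep the notation of the previous section. The number $\be_d(L)$ is the
dimension of the space of {\sl top cycles}. These are the functions on flags,
with values in our field, which sum to zero whenever one position $0<i<d$ is
varied and the others are fixed. The {\sl support\/} of a space $W$ of top
cycles is the set of flags on which some member of $W$ is nonzero. If $W\ne0$,
then its support is flexible. So Theorem~\ref{flags} gives
$\be_d(L)\le d!\,N^4$, and our task is to remove the factor $d!$.

Suppose that $d\ge2$ and let $m=\lfloor d/2\rfloor$. If $z$ occurs in position
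$m$ of a flag, let $W^z$ be the span of the functions
$$(z,x_{m+1},\dots,x_d)\mapsto f(x_0,\dots,x_{m-1},z,x_{m+1},\dots,x_d)$$
obtained by fixing $f\in W$ and $x_0,\dots,x_{m-1}$. This is a space of top
cycles of $[z,\oh]$.

\begin{lem}\label{half}
We have $\sqrt{\dim W}\le\sum_z\sqrt{\dim W^z}$.
\end{lem}
\begin{proof}
Assume that $W\ne0$. Apply Lemma~\ref{weights} with $\om(z)=\sqrt{\dim W^z}$
for $z$ in position $m$, and $\om=0$ elsewhere. We must show that
$\dim W\le\Om^2$.

Given a total order on flags, call the first flag on which a nonzero function
does not vanish its {\sl leading flag}. By Gaussian elimination, the nonzero
members of $W$ have exactly $\dim W$ different leading flags. Fix a total
order $\prec$ on $L$. Order the flags of each $[z,\oh]$ lexicographically by
$\prec$, reading from the top down.

We order the flags of $L$ at random, as follows. Read the positions in the
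order $1,d-1,2,d-2,\dots$, and compare two flags at the first position read
where they differ. If this position exceeds $m$, use $\prec$. If it is
$i+1\le m$, then the entries already known are $x_0,\dots,x_i$ and
$x_{d-i},\dots,x_d$. For each such list of entries, independently draw a pivot
$c$ from the distribution $\al_i$ attached to $x_d>\dots>x_{d-i}$, conditioned
on $c\ge x_i$. (If $\al_i[x_i]=0$, take $c=x_i$.) The elements not below $c$
come first, and ties are broken by $\prec$.

Let $(x_0,\dots,x_d)$ be the leading flag of some $f\in W$, and let $z=x_m$.
It has two properties.
\begin{enumerate}
\item[(a)] For $0\le i<m$ the corresponding pivot satisfies
$x_{i+1}\mt c=x_i$. Indeed, the flags on which $f$ is nonzero and which have
the same known entries form a flexible set in $[x_i,x_{d-i}]$. By
Corollary~\ref{atoms}, one of them has its entry in position $i+1$ not below
$c$. So the same is true of the leading flag.
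\item[(b)] The upper part $(x_m,\dots,x_d)$ is the leading flag of the member
of $W^z$ obtained from $f$ by fixing $x_0,\dots,x_{m-1}$. Indeed, replacing it
by an earlier upper part produces an earlier flag of $L$.
\end{enumerate}
So $\dim W$ is at most the expected number of flags which satisfy (a) and
whose upper part is a leading flag for $W^z$. For each $z$ there are
$\om(z)^2$ such upper parts, and they do not depend on the pivots. Fix one of
them. In the notation of~(\ref{raise}), the expected number of lower parts
satisfying (a) is
$$\sum_{x_0,\dots,x_{m-1}}\ \prod_{i<m}\frac{q_i(x_i\mid x_{i+1})}{\al_i[x_i]}
\le\prod_{i<m}\frac1{\al_i[z]}\le\frac{\Om}{\om(z)}.$$
Hence $\dim W\le\sum_z\om(z)\,\Om=\Om^2$.
\end{proof}

\begin{thm}\label{top}
Every lattice with $N$ elements and length $d$ satisfies
$$\be_d(L)\le\min\{N^{12},\ d!\,N^4\}.$$
If the set of all flags is flexible, then
$\be_d(L)\le\min\{N^8,\ d!\,N^2\}$.
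\end{thm}
\begin{proof}
Let $W$ be the space of all top cycles. We may assume that $W\ne0$, so that
$2^d\le N$ by Lemma~\ref{betti}. In the first case let $S$ be the support of
$W$ and $e=4$. In the second let $S$ be the set of all flags and $e=2$. By
Theorem~\ref{flags} we have $\dim W\le|S|\le d!\,N^e$.

Put $n_0=d$ and $n_{j+1}=\lceil n_j/2\rceil$, stopping at $n_t=1$. The {\sl
skeleton\/} of a flag consists of its entries in positions
$d-n_1,\dots,d-n_t$. Let $s$ be the number of skeletons of flags in $S$. The
support of $W^z$ consists of the upper parts of those flags in the support of
$W$ which pass through $z$. Also, a space of top cycles of a lattice of length
$1$ has dimension at most $1$. So repeated use of Lemma~\ref{half} gives
$$\sqrt{\dim W}\le s.$$

A skeleton cuts a flag into pieces of lengths $d_j=n_j-n_{j+1}$ for $j<t$,
followed by a piece of length $1$. Applying Corollary~\ref{atoms} to one piece
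after another, we see that each of the $s$ skeletons belongs to at least
$\prod_jd_j!$ flags of $S$. Since $n_{j+1}-1\le(n_j-1)/2$, we have
$$\frac{d!}{\prod_jd_j!}=\prod_{j<t}\binom{n_j}{d_j}
\le\prod_{j<t}2^{n_j-1}\le4^d\le N^2.$$
Therefore $s\le|S|/\prod_jd_j!\le N^{e+2}$, and $\dim W\le N^{2e+4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cmthm}]
If $L$ is Cohen--Macaulay over our field, then $\be_k(L)=0$ for $k\ne d$, and
so $|\mu(L)|=\be_d(L)$. A geometric lattice is Cohen--Macaulay, and each of its
intervals of length $2$ has at least two middle elements. So the set of all
its flags is flexible. Now apply Theorem~\ref{top}.
\end{proof}

In a geometric lattice, $\sum_x|\mu(\zh,x)|$ is the number of sets containing
no broken circuit~\cite{rot}. For the intersection lattice of a real central
hyperplane arrangement it is the number of regions~\cite{zas}. This gives
bounds which do not depend on the rank.

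\begin{cor}
A simple matroid with $N$ flats has at most $N^9$ sets containing no broken
circuit. A real central hyperplane arrangement with $N$ flats has at most
$N^9$ regions.\qed
\end{cor}

\section{Comments and Questions}

\hspace{\parindent}(1) The statement one would most like is $|\mu(L)|\le N^2$
for all lattices. We have neither proved nor disproved it, and we do not know
whether any polynomial bound holds in general. Theorem~\ref{top} needs no
hypothesis on $L$, so a superpolynomial M\"obius function would have to come
from homology below the top degree. There a cycle may be supported on
unsaturated chains. Two chains differing only in position $i$ then need not
satisfy $x_i\mt x_i'=x_{i-1}$ and $x_i\jn x_i'=x_{i+1}$, and the proof of
Lemma~\ref{comp} breaks down.

\medskip

(2) For geometric lattices whose rank satisfies $d\log d=o(\log N)$,
Theorem~\ref{cmthm} gives $|\mu(L)|\le N^{2+o(1)}$. Can the restriction on the
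rank be removed? We do not expect the exponents $8$ and $12$ to be sharp.

\medskip

(3) The exponents in the two bounds of Theorem~\ref{nbbthm} differ by a factor
of order $\log\log N$, and it would be interesting to close this gap. For
general pivot rules we know no superpolynomial lower bound. Does every lattice
have a rule with $N^{O(1)}$ paths?

\medskip

(4) By Gasharov, Peeva and Welker~\cite{gpw}, the $k$th Betti number of the
quotient of a polynomial ring by a monomial ideal is $\sum_x\be_k(\zh,x)$,
summed over the lcm-lattice of the ideal. If this lattice has $N$ elements,
then~(\ref{total}) shows that the minimal free resolution has total rank at
most $N^{3(\log N)^{1/3}+6}$.

\end{document}
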